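\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\Ktw}{K^{\mathrm{tw}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Periodic Grover walks on abelian Cayley graphs\\ and on vertex-transitive graphs with large valency}
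\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all connected Cayley graphs over finite abelian groups on which the Grover walk is periodic.
Up to twin vertices, they are $K_2$, the cycles, two infinite families built from complete bipartite graphs, and six exceptional graphs with valency $4$, $6$ or $8$.
In particular, the periodic circulant graphs are the blow-ups of $K_2$ and of cycles.
The structure of the two families persists for arbitrary groups:
every twin-free periodic vertex-transitive graph with sufficiently large valency $k$ is an edge-disjoint union of copies of $K_{k/2,k/2}$.
The first result rests on the observation that periodicity turns the characters of the group into roots of a finite reflection group whose rank is the valency.
For the second, we combine the non-abelian idempotent theorem with the Galois symmetry of the spectrum.
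\vspace{8pt} \\
{\it Keywords:} Grover walk, periodicity, Cayley graph, vertex-transitive graph, root system \\
{\it MSC 2020 subject classifications:} 05C50; 05C25; 20F55; 81Q99
\end{abstract}

\section{Introduction}

Quantum walks are unitary counterparts of random walks, and interference allows them to refocus after they have spread out.
Two forms of refocusing have received much attention in algebraic graph theory.
One is perfect state transfer, in which a state at one vertex reappears at another.
The other is periodicity, in which every state returns exactly after a fixed number of steps.

This paper is about periodicity of Grover walks.
Zhan \cite[Section~7]{Zhan} asked which regular graphs have periodic vertices.
For vertex-transitive graphs this is the question of which graphs are periodic, and these include all vertex-transitive graphs with perfect state transfer.
The known answers concern particular families or particular periods; see Table~\ref{tab:prev}.

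\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Graphs & Ref. \\ \hline\hline
Complete, complete bipartite and strongly regular graphs & \cite{HKSS17} \\ \hline
Hamming graphs and Johnson graphs & \cite{Yoshie19} \\ \hline
Bipartite regular graphs with at most five eigenvalues & \cite{Kubota} \\ \hline
Graphs with odd period & \cite{Yoshie23} \\ \hline
Regular graphs whose period is twice an odd number & \cite{KSY} \\ \hline
Unitary and quadratic unitary Cayley graphs & \cite{BBunitary, BBquadratic} \\ \hline
\end{tabular}
\caption{Earlier studies of periodic Grover walks} \label{tab:prev}
\end{table}

We start from the work of Kubota and Yoshino \cite{KY}, who classified the circulant graphs with valency up to $4$ that admit perfect state transfer.
The hardest part of their proof decides when a certain eigenvalue is half of an algebraic integer.
This condition, imposed on all eigenvalues, is exactly periodicity.
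Bhakta and Bhattacharjya \cite{BB} recently extended the classification of perfect state transfer to all abelian Cayley graphs, after showing that it forces the valency of a Cayley graph to be $1$, $2$ or $4$.
No such bound holds for periodicity, and to our knowledge the periodic graphs have not been determined even among circulant graphs.
We fix some notation before stating our results.

All graphs are finite and simple, and have at least one edge.
Let $\G=(V,E)$ be a connected graph, and let $\mathcal{A}$ be the set of ordered pairs of adjacent vertices.
For $a=(x,y)\in\mathcal{A}$, put $t(a)=y$ and $a^{-1}=(y,x)$.
Define $d\in\C^{V\times\mathcal{A}}$ and $R,U\in\C^{\mathcal{A}\times\mathcal{A}}$ by
\[
d_{x,a}=\frac{\delta_{x,t(a)}}{\sqrt{\deg x}},\qquad R_{a,b}=\delta_{a,b^{-1}},\qquad U=R(2d^*d-I).
\]
The unitary matrix $U$ is the time evolution matrix of the \emph{Grover walk} on $\G$.

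\begin{defi}
The graph $\G$ is \emph{periodic} if $U^\tau=I$ for some positive integer $\tau$. The least such $\tau$ is its \emph{period}.
\end{defi}

Two distinct vertices are \emph{twins} if they have the same neighbors.
The \emph{blow-up} $\G[t]$ has vertex set $V\times\Z_t$, with $(x,i)$ adjacent to $(y,j)$ whenever $x$ is adjacent to $y$.
Every vertex-transitive graph is a blow-up of a twin-free one, and blowing up does not affect periodicity (Section~\ref{sec:pre}).
For a group $G$ and a subset $S=S^{-1}$ avoiding the identity, the \emph{Cayley graph} $X(G,S)$ has vertex set $G$, with $g$ adjacent to $h$ if $g^{-1}h\in S$.
We write $\sq$ for the Cartesian product, and $\widetilde Q_n$ for the $n$-cube with antipodal vertices identified.
For even $m$, let
\[
\Ktw_m=X\bigl(\Z_2\times\Z_m\times\Z_m,\ \{(1,x,0),\,(0,m/2,x)\mid x\in\Z_m\}\bigr).
\]
This is a quotient of $K_{m,m}\sq K_{m,m}$ by an involution. For example, $\Ktw_2\cong K_4\sq K_2$.
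Our first main theorem is a complete classification.

\begin{thm} \label{M1}
A connected Cayley graph over a finite abelian group is periodic if and only if it is isomorphic to $X_0[t]$, where $t\ge1$ and $X_0$ is one of the following.
\begin{enumerate}
\item $K_2$, or a cycle $C_r$ with $r\ge3$.
\item $K_{m,m}\sq K_{m,m}$ with $m\ge2$, or $\Ktw_m$ with even $m\ge2$.
\item One of the six graphs in Table~\ref{tab:exc}.
\end{enumerate}
The period of $X_0$ is $2$ for $K_2$, $r$ for $C_r$, $24$ for the first graph of Table~\ref{tab:exc}, and $12$ otherwise.
For $t\ge2$, the period of $X_0[t]$ is the least common multiple of this number and $4$.
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Graph & Order & Valency & Adjacency eigenvalues \\ \hline\hline
$X(\Z_8^2/\Span{(4,4)},\{\pm e_1,\pm e_2\})$ & $32$ & $4$ & $0,\pm2,\pm2\sqrt2,\pm4$ \\ \hline
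$H(3,3)=K_3\sq K_3\sq K_3$ & $27$ & $6$ & $0,\pm3,6$ \\ \hline
The bipartite double of $H(3,3)$ & $54$ & $6$ & $0,\pm3,\pm6$ \\ \hline
$\widetilde Q_8$ & $128$ & $8$ & $0,\pm4,\pm8$ \\ \hline
$K_4\sq\widetilde Q_5$ & $64$ & $8$ & $0,\pm4,8$ \\ \hline
$X(\Z_4^4/\Span{(1,1,1,1)},\{\pm e_1,\dots,\pm e_4\})$ & $64$ & $8$ & $0,\pm4,\pm8$ \\ \hline
\end{tabular}
\caption{The exceptional graphs. The $e_i$ are the standard generators.} \label{tab:exc}
\end{table}

\begin{cor} \label{C1}
The connected periodic circulant graphs are exactly $K_{t,t}$ and $C_r[t]$, where $t\ge1$ and $r\ge3$.
\end{cor}

The graphs in (ii) have valency $2m$ and are edge-disjoint unions of copies of $K_{m,m}$.
Our second main theorem says that this structure is forced in every vertex-transitive graph with large valency.

\begin{thm} \label{M2}
There is an absolute constant $k_0$ with the following property.
Let $\G$ be a connected twin-free periodic vertex-transitive graph with valency $k>k_0$.
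Then $k=2m$ is even, and the edge set of $\G$ has an $\Aut(\G)$-invariant partition into copies of $K_{m,m}$.
\end{thm}

We add some comments on the scope of Theorem~\ref{M2}.
We do not compute $k_0$, and the theorem gives a necessary condition rather than a list.
There are non-abelian examples with any even valency and arbitrarily large period (Example~\ref{ex:lift}).
However, the theorem does yield complete classifications for normal Cayley graphs and for locally primitive graphs with large valency (Corollaries~\ref{C2} and~\ref{C3}).

The proof of Theorem~\ref{M1} uses root systems.
Their use in spectral graph theory goes back to Cameron, Goethals, Seidel and Shult \cite{CGSS}, who represent vertices by roots.
Here the roots are characters, and the rank is the valency.
In terms of characters, the problem is to find the symmetric sets $S$ all of whose character sums are divisible by $|S|/2$.
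For $G=\Z_2^n$, Xie, Xu and Xu \cite{XXX} proved by additive combinatorics that such a set is a union of two affine subspaces of equal size, apart from an exceptional case.
Their work extends a theorem of Rothschild and van Lint \cite{RvL}.
Related sets in $2$-groups of exponent at most $4$ appear in \cite{ACP}.
The proof of Theorem~\ref{M2} is independent of that of Theorem~\ref{M1}, and relies on a theorem of Sanders \cite{Sanders}.

\section{Preliminaries} \label{sec:pre}

Let $\G$ be a connected $k$-regular graph with adjacency matrix $A=A(\G)$.
Its discriminant is $P=dRd^*=A/k$. It is more convenient to work with
\[
B=B(\G)=2P=\frac2kA .
\]
By the spectral mapping theorem \cite{HKSS14}, the eigenvalues of $U$ are the numbers $e^{\pm i\theta}$ for which $2\cos\theta$ is an eigenvalue of $B$, possibly together with $1$ and $-1$.
For a positive integer $q$, let
\[
\Lambda_q=\{2\cos(2\pi j/q)\mid \gcd(j,q)=1\}.
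\]
Each $\Lambda_q$ is a full set of conjugate algebraic integers.
By Kronecker's theorem, an algebraic integer with all conjugates in $[-2,2]$ belongs to some $\Lambda_q$.
Since $B$ is a rational matrix with spectrum in $[-2,2]$, we get the following well-known criterion.

\begin{lem} \label{lem:crit}
The graph $\G$ is periodic if and only if every eigenvalue of $B$ is an algebraic integer.
\end{lem}

The rank bound and the statement on odd valency in the next lemma are also used in \cite{BB}.

\begin{lem} \label{lem:rank}
Let $\G$ be a connected periodic $k$-regular graph on $n$ vertices, and let $\lambda_1,\dots,\lambda_r$ be the nonzero eigenvalues of $B$, listed with multiplicity.
\begin{enumerate}
\item We have $r\le\sum_i|\lambda_i|\le\sum_i\lambda_i^2=4n/k$.
\item If $k$ is odd, then $\lambda_i=\pm2$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The product of the $\lambda_i$ is a nonzero integer, so the arithmetic-geometric mean inequality gives $r\le\sum|\lambda_i|$.
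Hence $(\sum|\lambda_i|)^2\le r\sum\lambda_i^2\le\sum|\lambda_i|\sum\lambda_i^2$. Also $\sum\lambda_i^2=\tr B^2=4n/k$.
For (ii), note that $k\lambda_i/2$ is an eigenvalue of $A$.
Thus $\lambda_i/2=k\lambda_i/2-\frac{k-1}{2}\lambda_i$ is a nonzero algebraic integer with all conjugates in $[-1,1]$, and so it is $\pm1$.
\end{proof}

\begin{lem} \label{lem:num}
Let $\theta\ne0$ be an algebraic integer whose conjugates all lie in $[-\rho,\rho]$. If $|\theta|+\rho\le2$, then $\rho=1$.
\end{lem}

\begin{proof}
We have $\theta\in\Lambda_q$ for some $q\notin\{1,2,4\}$. Replacing $\theta$ by $-\theta$ if necessary, we may assume that $q$ is even.
If $q=6$, then $\theta=1$ and $\rho=1$.
Let $q\ge8$, and write $\theta=2\cos\frac{2\pi j}{q}=2\sin\frac{(q-4j)\pi}{2q}$ with $0<j<q/2$.
As $q-4j$ is even and nonzero, $|\theta|\ge2\sin\frac\pi q$.
Moreover $\rho\ge2\cos\frac{2\pi}q=2-4\sin^2\frac\pi q$.
Since $0<\sin\frac{\pi}{q}<\frac12$, the sum exceeds $2$, a contradiction.
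\end{proof}

We turn to twins. Let $J_t$ be the all-ones matrix of size $t$.
The matrix $B(\G[t])=B(\G)\otimes J_t/t$ has the same nonzero eigenvalues as $B(\G)$.
Hence $\G[t]$ is periodic if and only if $\G$ is.
In a vertex-transitive graph all twin classes have the same size $t$.
The graph is therefore $\G_0[t]$, where the quotient $\G_0$ is twin-free and vertex-transitive.

In $X(G,S)$, the twin class of the identity is the subgroup $H=\{h\mid hS=S\}$.
A Cayley graph is \emph{normal} if $S$ is invariant under conjugation, as is always the case for abelian $G$.
Then $H$ is a normal subgroup, and the twin-free quotient is $X(G/H,S/H)$.

\section{Abelian Cayley graphs and root systems} \label{sec:root}

Throughout Sections~\ref{sec:root}--\ref{sec:small}, $G$ is a finite abelian group, written additively, and $X=X(G,S)$ is a \emph{connected twin-free periodic} graph with valency $k=|S|$.
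In particular, $S+h=S$ implies $h=0$.
A subset $T\subset G$ is \emph{symmetric} if $T=-T$.
For a character $\chi\in\widehat G$, put $\chi(T)=\sum_{s\in T}\chi(s)$.
The eigenvalues of $B$ are
\begin{equation} \label{eq:ev}
\lambda(\chi)=\frac2k\,\chi(S)\qquad(\chi\in\widehat G),
\end{equation}
and they are real algebraic integers.

Consider the $k$-dimensional real vector space
\[
\W=\{f\colon S\to\C\mid f(-s)=\overline{f(s)}\text{ for all }s\in S\},\qquad
\Span{f,g}=\frac2k\sum_{s\in S}f(s)\overline{g(s)} .
\]
The form $\Span{\,\cdot\,,\cdot\,}$ is a real inner product.
Let $v_\chi\in\W$ be the restriction of $\chi$ to $S$. Then
\begin{equation} \label{eq:gram}
\Span{v_\chi,v_\chi}=2,\qquad \Span{v_\chi,v_\psi}=\lambda(\chi\overline\psi).
\end{equation}
The vectors $v_\chi$ span $\C^S$ over $\C$, so they span $\W$ over $\R$.
The group $\widehat G$ acts on $\W$ isometrically by pointwise multiplication, and $\chi\cdot v_\psi=v_{\chi\psi}$.

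As in \cite[Section~1.2]{Hum}, a \emph{root system} is a finite set $\Phi$ of nonzero vectors that is stable under the reflection in each of its members and satisfies $\Phi\cap\R f=\{\pm f\}$ for $f\in\Phi$.
It need not be crystallographic.

\begin{lem} \label{lem:root}
The following hold.
\begin{enumerate}
\item The graph on $\widehat G$ that joins $\chi$ and $\psi$ when $\Span{v_\chi,v_\psi}\neq0$ is connected.
\item There is an irreducible $\widehat G$-invariant root system $\Phi\subset\W$ of rank $k$ that contains every $v_\chi$, and all of whose roots have squared length $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $h\in G$ satisfies $\chi(h)=1$ whenever $\lambda(\chi)\neq0$.
Then $\chi(S+h)=\chi(S)$ for all $\chi$, so $S+h=S$ and $h=0$.
Hence the characters with $\lambda(\chi)\ne0$ generate $\widehat G$. By \eqref{eq:gram}, this proves (i).

Let $\mathcal{O}$ be the ring of real algebraic integers in $\Q(e^{2\pi i/|G|})$, and set
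\[
\mathcal{L}=\sum_{\chi\in\widehat G}\mathcal{O}v_\chi,\qquad \Phi=\{f\in\mathcal{L}\mid\Span{f,f}=2\}.
\]
By \eqref{eq:gram}, inner products on $\mathcal L$ lie in $\mathcal O$.
Thus, for $f\in\Phi$, the reflection $g\mapsto g-\Span{g,f}f$ preserves $\mathcal L$, and hence $\Phi$.

The entries of $f\in\Phi$ are algebraic integers of $\Q(e^{2\pi i/|G|})$ with $\sum_s|f(s)|^2=k$.
The Galois group of this field commutes with complex conjugation, so all conjugates of $f(s)$ have absolute value at most $\sqrt k$.
There are finitely many such integers in the field. Therefore $\Phi$ is finite, and it is a root system.
It is clearly $\widehat G$-invariant.
By (i), all the $v_\chi$ lie in one irreducible component. As they span $\W$, this component is $\Phi$.
\end{proof}

\begin{ex}
For the cycle $X(\Z_r,\{\pm1\})$ with $r\neq4$, the space $\W$ is a plane and the $v_\chi$ are the vertices of a regular $r$-gon.
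The root system is of dihedral type.
\end{ex}

\begin{lem} \label{lem:odd}
If $k$ is odd, then $X\cong K_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rank}~(ii) and \eqref{eq:gram}, any two of the $v_\chi$ are orthogonal or parallel.
By Lemma~\ref{lem:root}~(i) they are all parallel, and so $k=1$.
\end{proof}

\section{Split connection sets} \label{sec:split}

If $k=2$, then $X$ is a cycle. From now until the proof of Theorem~\ref{M1}, let $k=2m$ with $m\ge2$.
We first describe the connection sets that give the two infinite families.

\begin{defi}
The set $S$ is \emph{split} if it is the disjoint union of two symmetric sets of size $m$, each of which is a coset of a subgroup.
\end{defi}

The first statement below is the abelian group version of the theorem of Rothschild and van Lint \cite{RvL}.

\begin{lem} \label{lem:coset}
Let $T\subset G$ be nonempty, and suppose that $\chi(T)/|T|$ is an algebraic integer for every $\chi$. Then $T$ is a coset.
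If in addition $T$ is a symmetric subset of $S$ with $|T|=m$, then $S$ is split.
\end{lem}

\begin{proof}
All conjugates of $\chi(T)/|T|$ have absolute value at most $1$. Taking the norm, we see that this number is $0$ or has absolute value $1$.
In the latter case $\chi$ is constant on $T$.
Hence $\chi(T+h)=\chi(T)$ for all $\chi$ and all $h$ in the subgroup $H$ generated by $T-T$.
So $T+H=T$, and $T$ is a coset of $H$.
For the second statement, apply the first to $S\setminus T$ as well.
\end{proof}

We state the next lemma for arbitrary finite groups, since we use it again in Section~\ref{sec:vt}.

\begin{lem} \label{lem:two}
Let $G'$ be a group generated by two subgroups $G_1,G_2$ of order $2m$ that commute elementwise.
Let $H_i$ have index $2$ in $G_i$, and put $C_i=G_i\setminus H_i$.
If $H_1\cap H_2$ is trivial and $C_1\cap C_2=\emptyset$, then $X(G',C_1\cup C_2)$ is isomorphic to $K_{m,m}\sq K_{m,m}$ or to $\Ktw_m$.
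In particular, if $S$ is split, then $X$ is one of these graphs.
\end{lem}

\begin{proof}
We have $X(G_i,C_i)\cong K_{m,m}$.
The group $G_1\cap G_2$ embeds in $G_1/H_1\times G_2/H_2\cong\Z_2^2$, and the image avoids $(1,1)$. Hence $|G_1\cap G_2|\le2$.
If the intersection is trivial, then $G'=G_1\times G_2$ and we obtain the Cartesian product.

Otherwise we may assume that its nontrivial element $z$ lies in $H_1\cap C_2$. Then $m$ is even and $G'=(G_1\times G_2)/\Span{(z,z)}$.
The element $z$ acts on the first copy of $K_{m,m}$ as a fixed-point-free involution preserving both sides, and on the second as an involution exchanging the sides.
Each kind of involution is unique up to conjugacy in $\Aut(K_{m,m})$.
So the quotient graph depends only on $m$, and $\Ktw_m$ is a graph of this form.

Finally, let $S=C_1\cup C_2$ be split, where $C_i$ is a coset of $H_i$.
As $C_i$ is symmetric and $0\notin C_i$, the set $H_i\cup C_i$ is a subgroup of order $2m$.
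As $X$ is twin-free, $H_1\cap H_2=0$.
\end{proof}

We now show that root systems of classical type give nothing else.

\begin{thm} \label{thm:classical}
Let $k\ge6$. If $S$ is not split, then $k\in\{6,8\}$ and $\chi(S)\in\Q$ for every $\chi$.
\end{thm}

\begin{proof}
By the classification of finite reflection groups \cite[Chapter~2]{Hum}, the root system $\Phi$ of Lemma~\ref{lem:root} has type $A_k$, $B_k$, $D_k$, $E_6$ or $E_8$.
In the last two cases $k\in\{6,8\}$ and all inner products of roots are integers, as required.

In the other cases, we may identify $\Phi$ with one of
\[
\{e_i-e_j\}\subset\R^{k+1},\qquad \{\pm e_i\pm e_j\}\cup\{\pm\sqrt2\,e_i\}\subset\R^k,\qquad \{\pm e_i\pm e_j\}\subset\R^k ,
\]
where $i\neq j$ and the $e_i$ are orthonormal.
Since $k\ge6$, the group of isometries of $\Phi$ is $\{\pm1\}\times\mathrm{Sym}(k+1)$ in the first case, and the group of all signed permutations in the other two.
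So $\widehat G$ acts on the ambient space by signed permutations of the $e_i$.

Let $v$ be the root given by the trivial character, so that $\lambda(\chi)=\Span{\chi\cdot v,v}$.
If $v=\pm\sqrt2\,e_i$, then the $v_\chi$ are mutually orthogonal or parallel, which is impossible by Lemma~\ref{lem:root}~(i).
Hence $v=u+w$ with orthogonal $u,w\in\{\pm e_i\}$.

The function $\chi\mapsto\Span{\chi\cdot u,u}$ is a character on the subgroup $\{\chi\mid\chi\cdot u=\pm u\}$ and vanishes outside it.
Extend this character to $\widehat G$, so that it is evaluation at some $a\in G$.
Let $H_u\le G$ be the annihilator of the subgroup, and put $C_u=a+H_u$. Then
\begin{equation} \label{eq:coset}
\Span{\chi\cdot u,u}=\frac{\chi(C_u)}{|C_u|}\qquad(\chi\in\widehat G).
\end{equation}
The left side is real, so $C_u$ is symmetric. Define $C_w$ in the same way.

First, suppose that $\chi\cdot u\neq\pm w$ for all $\chi$. Then $\lambda(\chi)=\Span{\chi\cdot u,u}+\Span{\chi\cdot w,w}$.
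By \eqref{eq:ev}, \eqref{eq:coset} and Fourier inversion,
\[
\frac{1_S}{m}=\frac{1_{C_u}}{|C_u|}+\frac{1_{C_w}}{|C_w|}.
\]
The left side takes only one nonzero value. Hence $C_u$ and $C_w$ are either equal, or disjoint and of size $m$.
If they are equal, then $S$ is a coset and $X$ has twins. Otherwise $S$ is split. Both contradict our assumptions.

Next, suppose that $w=\varepsilon\,\psi\cdot u$ for some $\psi\in\widehat G$ and $\varepsilon=\pm1$.
Expanding $\Span{\chi\cdot v,v}$ with \eqref{eq:coset}, we get
\[
\lambda(\chi)=\frac1{|C_u|}\sum_{s\in C_u}\chi(s)\,|1+\varepsilon\psi(s)|^2,
\qquad\text{and hence}\qquad
\frac{1_S}{m}=\frac{|1+\varepsilon\psi|^2\,1_{C_u}}{|C_u|}.
\]
The right side is invariant under translation by $H_u\cap\ker\psi$, so this subgroup is trivial.
Thus $\psi$ is injective on $C_u$, which contains $S$, and $|1+\varepsilon\psi|$ is constant on $S$.
But $|1+\varepsilon z|$ takes each value at most twice on the unit circle. Hence $k\le2$, a contradiction.
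\end{proof}

\section{Abelian Cayley graphs with valency $4$, $6$ and $8$} \label{sec:small}

In this section we assume that $k\in\{4,6,8\}$ and that $S$ is not split.
Then $m$ is a power of a prime $p$. Write $G=G_p\times G'$, where $G_p$ is the Sylow $p$-subgroup.

\begin{lem} \label{lem:sylow}
We have $S\subset g+G_p$ for some $g\in G'$ with $2g=0$. In particular, $G$ is a $2$-group if $k\in\{4,8\}$.
\end{lem}

\begin{proof}
Write $S=\bigcup_{g\in G'}(g+S_g)$ with $S_g\subset G_p$. For $\chi\in\widehat{G_p}$,
\[
|G'|\,\chi(S_g)=\sum_{\psi\in\widehat{G'}}\overline{\psi(g)}\,(\chi\psi)(S).
\]
The right side is divisible by $m$, and $|G'|$ is coprime to $m$. So $\chi(S_g)/m$ is an algebraic integer, and in particular $m$ divides $|S_g|$.

Suppose that two of the sets $g+S_g$ are nonempty. Then both have size $m$, and both are cosets by Lemma~\ref{lem:coset}.
If negation fixes each of them, then $S$ is split.
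If it exchanges them, then they are cosets of the same subgroup, and $X$ has twins.
Hence only one is nonempty, and $g=-g$ for this one.
For $p=2$ we get $g=0$, and $G=G_2$ because $S$ generates $G$.
\end{proof}

For $k\in\{6,8\}$, Theorem~\ref{thm:classical} shows that every $\chi(S)$ is rational.
Applying Galois automorphisms gives $\chi(jS)=\chi(S)$, and hence $jS=S$, for every integer $j$ coprime to $|G|$. That is,
\begin{equation} \label{eq:gen}
\text{if $k\in\{6,8\}$ and $a\in S$, then $S$ contains every generator of $\Span a$.}
\end{equation}

\subsection{Valency $4$}

\begin{lem} \label{lem:k4}
If $k=4$, then $X$ is the first graph in Table~\ref{tab:exc}.
\end{lem}

\begin{proof}
The number of involutions in $S$ is even, and any two involutions form a symmetric coset.
By Lemma~\ref{lem:coset} there are none, so $S=\{\pm a,\pm b\}$.

The ring of integers of a cyclotomic field of $2$-power order has a basis consisting of one root of unity from each pair $\pm\zeta$.
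As $\chi(S)$ is divisible by $2$, the four numbers $\chi(\pm a),\chi(\pm b)$ fall into two pairs whose members agree up to sign.
Hence every $\chi$ is trivial on one of the subgroups
\[
\Span{4a,4b},\qquad\Span{2a-2b},\qquad\Span{2a+2b}.
\]
If the first is zero, then $\{\pm a\}$ is a coset and $S$ is split.
If the second or third is zero, then $S$ is invariant under translation by $a-b$ or $a+b$, respectively, and $X$ has twins.

So $\widehat G$ is the union of three proper subgroups, the annihilators of those above.
It is well known that three proper subgroups covering a group all have index $2$.
Thus the three subgroups displayed have order $2$. It follows that $4a=4b$, $2a-2b$ and $2a+2b$ are involutions.
The map $(x,y)\mapsto xa+yb$ is therefore a homomorphism from $\Z_8^2/\Span{(4,4)}$ onto $G$.
Its kernel contains none of the three involutions $(4,0)$, $(2,-2)$, $(2,2)$ of the domain, so it is an isomorphism.
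\end{proof}

\subsection{Valency $6$}

\begin{lem} \label{lem:k6}
If $k=6$, then $X$ is $H(3,3)$ or its bipartite double.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sylow}, $S=g+S_0$ with $2g=0$ and a symmetric set $S_0\subset G_3$.
As $|S_0|$ is even, $0\notin S_0$.
If $S_0$ contains an element of order at least $9$, then by \eqref{eq:gen} it consists of the six generators of a cyclic group of order $9$.
This set is invariant under the subgroup of order $3$, so $X$ has twins.

Hence $S_0=\{\pm a,\pm b,\pm c\}$ with $a,b,c$ of order $3$.
If these generate $\Z_3^2$, then $S_0$ is the complement of the fourth subgroup of order $3$, and $X$ again has twins.
So they form a basis of $G_3\cong\Z_3^3$.
We obtain $H(3,3)$ if $g=0$, and its bipartite double otherwise.
\end{proof}

\subsection{Valency $8$}

\begin{lem} \label{lem:k8}
If $k=8$, then $X$ is one of the last three graphs in Table~\ref{tab:exc}.
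\end{lem}

\begin{proof}
If $a\in S$ has order at least $8$, then $S$ contains the symmetric coset $a+\Span{2a}$ by \eqref{eq:gen}.
This coset has size $8$ or $4$, so $X$ has twins or $S$ is split.
Therefore
\[
S=\{\pm a_1,\dots,\pm a_r,\,b_1,\dots,b_{8-2r}\},
\]
where the $a_i$ have order $4$ and the $b_i$ have order $2$.

Let $F=\Z_4^r\times\Z_2^{8-2r}$, let $w\mapsto\overline w$ be the homomorphism onto $G$ that sends the standard generators to the $a_i$ and $b_i$, and let $N$ be its kernel.
The Cayley graph of $F$ with respect to the standard generators and their negatives is the $8$-cube, and $X$ is its quotient by $N$.
Let $\wt(w)$ be the distance from $0$ to $w$ in this cube.
The antipodal map is translation by $\omega=(2,\dots,2,1,\dots,1)$, so $\wt(w+\omega)=8-\wt(w)$.

Each $w\in F$ with $2w=0$ determines a symmetric set $S_w\subset S$ of size $\wt(w)$, consisting of the $\pm a_i$ and $b_i$ at the nonzero coordinates of $w$.
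We have $\chi(a_i)+\chi(-a_i)\equiv2-(1-\chi(2a_i))\pmod4$ and $\chi(b_i)=1-(1-\chi(b_i))$.
Also $\sum_i(1-\varepsilon_i)\equiv1-\prod_i\varepsilon_i\pmod 4$ for any signs $\varepsilon_i$. Hence
\begin{equation} \label{eq:mod4}
\chi(S_w)\equiv\wt(w)-1+\chi(\overline w)\pmod4 .
\end{equation}
Taking $w=\omega$, we find that $\omega\in N$.
The eight elements of $S$ are distinct and nonzero, so $N$ has no element of weight $1$ or $2$.
Thus every element of $N\setminus\{0,\omega\}$ has weight $3$, $4$ or $5$.

Let $N_2=\{w\in N\mid2w=0\}$.
If $w\in N_2$ had weight $4$, then $S$ would be split by \eqref{eq:mod4} and Lemma~\ref{lem:coset}.
So $0$ and $\omega$ are the only elements of even weight in $N_2$.
Since the parity of the weight is a homomorphism, $|N_2|\le4$.

Suppose that $N=N_2$. If $N=\{0,\omega\}$, then $X\cong\widetilde Q_8$.
Otherwise $N=\{0,\omega,w,w+\omega\}$ with $\wt(w)=3$.
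The supports of $w$ and $w+\omega$ partition the coordinates, and hence $X\cong\widetilde Q_3\sq\widetilde Q_5=K_4\sq\widetilde Q_5$.

Suppose that $N$ has an element $w$ of order $4$.
Then $2w\in N_2$ has even weight, so $2w=\omega$.
This forces $r=4$, and after changing the signs of some $a_i$ we have $w=(1,1,1,1)$.
Now every element of $N_2$ has even weight, so $N_2=\{0,\omega\}$ and $N$ is cyclic.
Thus $N=\Span w$, which gives the last graph of the table.
\end{proof}

\subsection{Proof of Theorem~\ref{M1}}

Let a connected abelian Cayley graph be periodic. By Section~\ref{sec:pre}, it is a blow-up of a graph $X$ as in Section~\ref{sec:root}.
If the valency of $X$ is odd or equal to $2$, then $X$ is in (i) by Lemma~\ref{lem:odd}.
Otherwise, $X$ is in (ii) when $S$ is split, by Lemma~\ref{lem:two}.
When $S$ is not split, $X$ is in (iii) by Theorem~\ref{thm:classical} and Lemmas~\ref{lem:k4}, \ref{lem:k6} and~\ref{lem:k8}.

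Conversely, $K_2$ and $C_r$ have periods $2$ and $r$.
For the graphs in (ii), each of the two cosets has character sums in $\{0,\pm m\}$.
So the eigenvalues of $B$ lie in $\{0,\pm1,\pm2\}$, and $0$ and $1$ both occur.
The eigenvalues in Table~\ref{tab:exc} are read off from \eqref{eq:ev}. They give the same conclusion, except that $\pm\sqrt2$ also occur for the first graph.
The eigenvalues $0$, $1$ and $\pm\sqrt2$ of $B$ give eigenvalues of $U$ of orders $4$, $6$ and $8$, while the orders arising from $-1$ and $\pm2$ divide $6$.
This yields the periods $12$ and $24$.
A blow-up with $t\ge2$ has the eigenvalue $0$ and no other new eigenvalue of $B$, which gives the last assertion. \qed

\begin{proof}[Proof of Corollary~\ref{C1}]
For a circulant graph, the group $G$ of the twin-free quotient is cyclic.
It cannot contain two subgroups of the same order $m\ge2$ that meet trivially, so $S$ is not split.
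The groups found in Lemmas~\ref{lem:k4}, \ref{lem:k6} and~\ref{lem:k8} are not cyclic either.
Hence the quotient is $K_2$ or a cycle.
Conversely, $K_{t,t}$ and $C_r[t]$ are circulant graphs, with connection sets $\{x\mid x\equiv\pm1\pmod r\}\subset\Z_{rt}$ for $r=2$ and $r\ge3$, respectively.
\end{proof}

\section{Vertex-transitive graphs with large valency} \label{sec:vt}

For a finite group $G$, now written multiplicatively, and a function $f\colon G\to\R$, let $A_f$ be the matrix with entries $(A_f)_{g,h}=f(g^{-1}h)$.
We use the quantitative non-abelian idempotent theorem in the following form.

\begin{thm}[Theorem~1.2 in \cite{Sanders}] \label{thm:sanders}
For every $C>0$ there is an integer $\ell$ with the following property.
Let $G$ be a finite group and $f\colon G\to\Z$. If the sum of the singular values of $A_f$ is at most $C|G|$, then
$f=\sum_{i=1}^{\ell}\sigma_i1_{H_ix_i}$ for some subgroups $H_i\le G$, elements $x_i\in G$ and $\sigma_i\in\{0,\pm1\}$.
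\end{thm}

Suppose that Theorem~\ref{M2} is false. Then there is a sequence of counterexamples $\G$ whose valencies $k$ tend to infinity.
Until the end of Subsection~\ref{sub:proof}, every object depends on the member of this sequence, and we pass to subsequences freely.
The symbols $O$, $o$ and $\asymp$ refer to the sequence, and are uniform in vertices and group elements.
The letter $c$ denotes positive constants.

Let $G=\Aut(\G)$, fix a vertex $x_0$ with stabilizer $G_0$, and put
\[
S=\{g\in G\mid g(x_0)\text{ is adjacent to }x_0\},\qquad M=|S|/2=k|G_0|/2 .
\]
The Cayley graph $X=X(G,S)$ is isomorphic to $\G[|G_0|]$, so it is periodic. We have $SG_0=S$.
Since $\G$ is twin-free, $gS=S$ implies $g\in G_0$.
From now on $B=B(X)=A_{1_S}/M$. By Lemma~\ref{lem:rank},
\begin{equation} \label{eq:rank}
\rank B\le\sum_\lambda|\lambda|\le\tr B^2=\frac{2|G|}{M},
\end{equation}
where $\lambda$ runs over the eigenvalues of $B$ with multiplicity.

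\subsection{Decomposition of the connection set}

\begin{lem} \label{lem:dec}
There are a fixed finite set $\I$, subgroups $L_\alpha\le G$ $(\alpha\in\I)$ and a partition of $S$ into nonempty sets $S_\alpha$ $(\alpha\in\I)$ such that
\[
L_\alpha S_\alpha=S_\alpha,\qquad |L_\alpha|\asymp M,\qquad |L_\alpha\cap L_\beta|=o(M)\quad(\alpha\ne\beta).
\]
\end{lem}

\begin{proof}
By \eqref{eq:rank}, Theorem~\ref{thm:sanders} applies to $1_S$ with $C=2$. So $1_S=\sum_{i=1}^\ell\sigma_i1_{H_ix_i}$ with $\ell$ fixed.
We may assume that each index $[H_i:H_i\cap H_j]$ is constant or tends to infinity, and that each ratio $|H_i|/|H_j|$ has a limit in $[0,\infty]$.
Call $i$ and $j$ equivalent if $H_i\cap H_j$ has bounded index in both $H_i$ and $H_j$.
For an equivalence class $\alpha$, put
\[
L_\alpha=\bigcap_{i\in\alpha}H_i,\qquad f_\alpha=\sum_{i\in\alpha}\sigma_i1_{H_ix_i}.
\]
Let $\I$ be the set of classes with $f_\alpha\ne0$, which we may assume to be fixed.
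The subgroup $L_\alpha$ has bounded index in each $H_i$ with $i\in\alpha$.
So $f_\alpha$ is constant on the cosets $L_\alpha x$ and is nonzero on $O(1)$ of them.
If $\alpha\ne\beta$ and $|L_\beta|=O(|L_\alpha|)$, then $|L_\alpha\cap L_\beta|=o(|L_\alpha|)$, since otherwise the two classes would coincide.
In this situation,
\begin{equation} \label{eq:small}
|L_\alpha x\cap\supp f_\beta|=o(|L_\alpha|)\qquad(x\in G).
\end{equation}

Let $n_0=\min_\alpha|L_\alpha|$, and let $f$ be the sum of those $f_\alpha$ with $|L_\alpha|\asymp n_0$.
By \eqref{eq:small} we have $f\neq0$, and $|\supp f|=O(n_0)$.
Every column of $A_f$ is nonzero, and every row has $|\supp f|$ nonzero entries.
We may therefore choose rows one at a time, each with a nonzero entry in a column where all previous rows vanish, at least $|G|/|\supp f|$ times.
This gives $\rank A_f\ge c|G|/n_0$.
Each remaining matrix $A_{f_\beta}$ has at most $|G|/|L_\beta|=o(|G|/n_0)$ distinct rows.
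Hence $\rank B\ge c|G|/n_0$, and \eqref{eq:rank} shows that $M=O(n_0)$.

Next, choose $\alpha$ with $|L_\alpha|$ maximal, and let $L_\alpha x\subset\supp f_\alpha$.
By \eqref{eq:small}, $f_\alpha$ agrees with $1_S$ at all but $o(|L_\alpha|)$ points of this coset.
So $f_\alpha=1$ on the coset, and $|L_\alpha|=O(|S|)$.
We conclude that $|L_\beta|\asymp M$ for all $\beta\in\I$.
The same argument now applies to every class, and shows that each $f_\beta$ is the indicator function of a set $S_\beta$.
These sets partition $S$ because $\sum_\beta f_\beta=1_S$.
\end{proof}

Put $S_{\alpha\beta}=S_\alpha\cap S_\beta^{-1}$. These sets partition $S$, and $S_{\alpha\beta}^{-1}=S_{\beta\alpha}$.

\begin{lem} \label{lem:types}
We have $|\I|\ge2$, and $S_\alpha G_0=S_\alpha$ for all $\alpha$.
After replacing each $L_\alpha$ by a subgroup of bounded index, we also have $L_\alpha S_{\alpha\beta}L_\beta=S_{\alpha\beta}$ for all $\alpha,\beta$.
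\end{lem}

\begin{proof}
If $\I=\{\alpha\}$, then $L_\alpha S=S$, so $L_\alpha\le G_0$ and $k=2M/|G_0|$ is bounded. Hence $|\I|\ge2$.

Let $g\in G_0$. The set $S_\alpha g\subset S$ is a union of cosets $L_\alpha x$, and each of them meets $S\setminus S_\alpha$ in $o(M)$ points.
So each of them meets $S_\alpha$ and is contained in it. Thus $S_\alpha g=S_\alpha$.

The sets $S_\beta^{-1}$ partition $S$ into $O(1)$ cosets of the form $yL_\beta$.
A nonempty intersection $L_\alpha x\cap yL_\beta$ is a right coset of $L_\alpha\cap yL_\beta y^{-1}$.
Hence each $L_\alpha x\subset S_\alpha$ is partitioned into $O(1)$ right cosets of subgroups of $L_\alpha$, each lying in a single $S_{\alpha\beta}$.
The indices $n_i$ of these subgroups satisfy $\sum_i1/n_i=1$.
With a bounded number of terms, this equation has finitely many solutions, so the indices are bounded.
Replace $L_\alpha$ by the intersection of all these subgroups.
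The conclusions of Lemma~\ref{lem:dec} remain true, and $L_\alpha S_{\alpha\beta}=S_{\alpha\beta}$.
Taking inverses gives $S_{\alpha\beta}L_\beta=S_{\alpha\beta}$.
\end{proof}

We now separate each vertex of $X$ into $|\I|$ vertices.
Let $\widetilde X$ be the graph on $G\times\I$ in which $(g,\alpha)$ is adjacent to $(h,\beta)$ if $g^{-1}h\in S_{\alpha\beta}$, and put $\widetilde B=A(\widetilde X)/M$.
The projection $(g,\alpha)\mapsto g$ induces a bijection between the edges of $\widetilde X$ and those of $X$.
The group $G$ acts on $\widetilde X$ by left multiplication.
Call the sets $gL_\alpha\times\{\alpha\}$ \emph{cells}.
A cell has size $\asymp M$, and its vertices have a common neighborhood, which is a union of $O(1)$ cells.

The partition of $\widetilde X$ into the sets $G\times\{\alpha\}$ is equitable. The corresponding quotient of $\widetilde B$ is the symmetric matrix
\[
b=(b_{\alpha\beta}),\qquad b_{\alpha\beta}=|S_{\alpha\beta}|/M .
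\]
Its entries sum to $2$, and its nonzero entries are at least $c$.
Its row sums $r_\alpha=|S_\alpha|/M$ satisfy $c\le r_\alpha\le2-c$, because $|\I|\geq2$.
We may assume that $b$ converges to a matrix $b^\infty$ with the same zero entries.
Let $\rho$ be the spectral radius of $b^\infty$.
The matrices $\widetilde B$ and $b$ have the same spectral radius, so
\begin{equation} \label{eq:norm}
\|\widetilde B\|\to\rho,\qquad 0<\rho<2 .
\end{equation}

\subsection{The limit of the spectra}

\begin{lem} \label{lem:moment}
For every fixed $j\ge2$, we have $\frac{M}{|G|}(\tr B^j-\tr\widetilde B^j)\to0$.
\end{lem}

\begin{proof}
The number $M^j\tr B^j/|G|$ counts the sequences $(s_1,\dots,s_j)\in S^j$ with $s_1\cdots s_j=1$.
The number $M^j\tr\widetilde B^j/|G|$ counts those among them such that, for each $i$ modulo $j$, we have $s_i\in S_\beta^{-1}$ and $s_{i+1}\in S_\beta$ for the same $\beta$.
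In any other sequence, $s_i\in S_\beta^{-1}$ and $s_{i+1}\in S_\gamma$ for some $i$ and some $\beta\neq\gamma$.
The other $j-2$ terms can be chosen in $O(M^{j-2})$ ways, and they determine $g=s_is_{i+1}$.
Then $s_i\in S_\beta^{-1}\cap gS_\gamma^{-1}$.
This set is a union of $O(1)$ left cosets of $L_\beta\cap L_\gamma$, so it has size $o(M)$.
The two counts therefore differ by $o(M^{j-1})$.
\end{proof}

Define a measure on $[-2,2]$ by
\[
\nu=\frac{M}{|G|}\sum_{\lambda\ne0}\delta_\lambda ,
\]
where $\lambda$ runs over the nonzero eigenvalues of $B$ with multiplicity.
By \eqref{eq:rank}, its total mass is at most $2$, and $\int x^2\,d\nu=2$.

\begin{lem} \label{lem:finite}
There is a fixed finite set $\Lambda\subset[-\rho,\rho]$ of nonzero algebraic integers, closed under conjugation, such that $\nu(\R\setminus\Lambda)\to0$.
\end{lem}

\begin{proof}
Define $\widetilde\nu$ from $\widetilde B$ in the same way as $\nu$.
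The measures $x^2d\nu$ and $x^2d\widetilde\nu$ on $[-2,2]$ both have mass $2$, and the differences of their moments tend to $0$ by Lemma~\ref{lem:moment}.
By the Weierstrass approximation theorem and \eqref{eq:norm},
\begin{equation} \label{eq:tail}
\nu(\{x\mid |x|>\rho'\})\to0\qquad\text{for every fixed }\rho'>\rho .
\end{equation}

Since $X$ is periodic and $B$ is rational, $\nu$ is supported on $\bigcup_q\Lambda_q$ and is uniform on each $\Lambda_q$.
Fix $\rho'\in(\rho,2)$.
The primitive $q$-th roots of unity become equidistributed on the unit circle as $q\to\infty$.
Hence there is $q_0$ such that, for all $q>q_0$, at least a fixed positive proportion of $\Lambda_q$ lies outside $[-\rho',\rho']$.
By \eqref{eq:tail}, $\nu(\bigcup_{q>q_0}\Lambda_q)\to0$.
We may assume that $\nu(\Lambda_q)$ converges for each $q\le q_0$. Let $\Lambda$ be the union of those $\Lambda_q$ for which the limit is positive.
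It lies in $[-\rho,\rho]$ by \eqref{eq:tail}.
\end{proof}

The symmetry of $\widetilde X$ turns this statement about traces into one about individual entries.

\begin{lem} \label{lem:entry}
Let $p$ be a fixed real polynomial that vanishes on $\Lambda\cup\{0\}$. Then every entry of $p(\widetilde B)$ is $o(1/M)$, and $p(b^\infty)=0$.
\end{lem}

\begin{proof}
Since $x^2$ divides $p^2$, Lemmas~\ref{lem:moment} and~\ref{lem:finite} give
\[
\frac{M}{|G|}\tr p(\widetilde B)^2=\int p^2\,d\nu+o(1)=o(1).
\]
The entry $p(\widetilde B)_{u,v}$ is unchanged by the action of $G$.
As $p(0)=0$, it is also unchanged when $v$ moves within its cell.
So it occurs at least $c|G|M$ times in the matrix, and
$c|G|M\,p(\widetilde B)_{u,v}^2\le\tr p(\widetilde B)^2=o(|G|/M)$.
This proves the first claim.

Only $O(1)$ cells lie within distance $\deg p$ of a given vertex. Hence each row of $p(\widetilde B)$ has $O(M)$ nonzero entries.
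An entry of $p(b)$ is a sum of entries from one such row, so $p(b)\to0$.
\end{proof}

\begin{lem} \label{lem:one}
We have $\Lambda\subset\{\pm1\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:entry}, all nonzero eigenvalues of $b^\infty$ belong to $\Lambda$. In particular $\rho\in\Lambda$.
It suffices to show that $\rho=1$, since $\pm1$ are the only nonzero algebraic integers with all conjugates in $[-1,1]$.

The sum of the singular values of a matrix is at most the sum of the absolute values of its entries, which is $2$ for $b^\infty$.
If $\rank b^\infty\ge2$, there is thus an eigenvalue $\theta\in\Lambda$ with $|\theta|+\rho\le2$.
Its conjugates lie in $\Lambda\subset[-\rho,\rho]$, so $\rho=1$ by Lemma~\ref{lem:num}.

Let $\rank b^\infty=1$. As $b^\infty$ is symmetric and nonnegative with no zero row, all its entries are positive.
The numbers $|S_{\alpha\beta}|/|L_\alpha|$ and $|S_{\alpha\beta}|/|L_\beta|$ are bounded positive integers, so we may assume that they are constant.
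Then the ratio of any two entries of $b$ is a constant rational number.
The entries sum to $2$, and hence $b^\infty=b$ is rational.
So $\rho=\tr b^\infty$ is a rational algebraic integer in $(0,2)$, that is, $\rho=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{M2}} \label{sub:proof}

By Lemmas~\ref{lem:entry} and~\ref{lem:one}, every entry of $\widetilde B^3-\widetilde B$ is $o(1/M)$.
Suppose that $u$ and $v$ are joined by a walk of length $3$ in $\widetilde X$.
Moving the two inner vertices within their cells gives at least $cM^2$ such walks, so $(\widetilde B^3)_{u,v}\ge c/M$.
Therefore $u$ and $v$ are adjacent.
By induction, the ends of every walk of odd length are adjacent, and so each component of $\widetilde X$ is a complete bipartite graph.

A component containing an edge from $(g,\alpha)$ to $(h,\beta)$ has sides of sizes $r_\alpha M$ and $r_\beta M$.
The entry of $\widetilde B^3-\widetilde B$ at this edge is $(r_\alpha r_\beta-1)/M$. Hence
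\begin{equation} \label{eq:prod}
r_\alpha r_\beta\to1\qquad\text{whenever }b_{\alpha\beta}\ne0 .
\end{equation}
We claim that $r_\alpha=1$ exactly, for all $\alpha$. Recall that $\sum_\alpha r_\alpha=2$ and $r_\alpha\ge c$.

First, suppose that $b_{\alpha\beta}\ne0$ for some $\alpha\ne\beta$.
By \eqref{eq:prod} we have $r_\alpha+r_\beta\ge2-o(1)$, so $\I=\{\alpha,\beta\}$.
If $b_{\alpha\alpha}=b_{\beta\beta}=0$, then $r_\alpha=b_{\alpha\beta}=r_\beta$.
Otherwise some vertex has neighbors in both $G\times\{\alpha\}$ and $G\times\{\beta\}$.
These neighbors lie on the same side of a component, so they have the same degree, and again $r_\alpha=r_\beta$.

Next, suppose that $b$ is diagonal. By \eqref{eq:prod}, every $r_\alpha$ tends to $1$, so we may write $\I=\{1,2\}$.
Then $B=B_1+B_2$, where $MB_\alpha$ is the adjacency matrix of $X(G,S_\alpha)$.
This graph is a disjoint union of complete bipartite graphs with valency $r_\alpha M$.
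Assume that $r_2<1<r_1$. Then
\[
\|B_2\|=r_2<1,\qquad\rank B_1=\frac{|G|}{r_1M}<\frac{|G|}{M}.
\]
On the sum of the eigenspaces of $B$ for $\pm1$, the matrix $B$ preserves norms, so $B_1=B-B_2$ is injective there.
Thus $\nu(\{\pm1\})<1$.
But $\int x^2d\nu=2$ and Lemmas~\ref{lem:finite} and~\ref{lem:one} give $\nu(\{\pm1\})\to2$.
This contradiction proves the claim.

So every component of $\widetilde X$ is $K_{M,M}$.
The projection to $X$ is bijective on edges and $X$ is simple, so it maps each component isomorphically onto a subgraph.
These subgraphs form a $G$-invariant partition of the edges of $X$.
Their sides have the form $gS_\alpha$, and are unions of cosets $hG_0$ by Lemma~\ref{lem:types}.
They are therefore the preimages of copies of $K_{m,m}$ in $\G$, where $m=M/|G_0|=k/2$.
These copies form a $G$-invariant partition of the edges of $\G$, contrary to the choice of $\G$. \qed

\subsection{Consequences and examples}

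We may assume that $k_0\ge16$.
A vertex-transitive graph is \emph{locally primitive} if the stabilizer of a vertex acts primitively on its neighbors.
This includes all $2$-arc-transitive graphs.

\begin{cor} \label{C2}
The only connected periodic locally primitive graph with valency $k>k_0$ is $K_{k,k}$.
\end{cor}

\begin{proof}
The twin classes in a neighborhood form a system of blocks. So the graph is $K_{k,k}$ or is twin-free.
In the latter case, Theorem~\ref{M2} divides each neighborhood into two blocks of size $k/2$, which is impossible.
\end{proof}

\begin{cor} \label{C3}
A connected twin-free normal Cayley graph with valency $k>k_0$, over any finite group, is periodic if and only if it is isomorphic to $K_{m,m}\sq K_{m,m}$ or $\Ktw_m$ with $m=k/2$.
\end{cor}

\begin{proof}
Let $X(G,S)$ be such a graph, and suppose that it is periodic.
In the partition of Theorem~\ref{M2}, the identity lies in two copies of $K_{m,m}$.
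Call their sides $(Y_1,C_1)$ and $(Y_2,C_2)$, where $1\in Y_i$, so that $S$ is the disjoint union of $C_1$ and $C_2$.
As there are no twins, $Y_1\cap Y_2=\{1\}$.

Let $H_i=\{g\mid gY_i=Y_i\}\subset Y_i$.
For $y\in Y_i$, the side $y^{-1}Y_i$ contains $1$, so it is $Y_1$ or $Y_2$.
Hence $Y_i$ is a union of at most two right cosets of $H_i$, and $|H_i|\ge m/2$.
Since $H_iC_i=C_i$, the set $C_i$ is also a union of at most two such cosets.

Conjugation permutes the two copies. Let $G^+$ be the subgroup that fixes both, and suppose that $G^+\neq G$.
Then some element of $S$, say $s\in C_1$, lies outside $G^+$.
The subgroups $N_i=H_i\cap G^+$ are normal in $G^+$ and meet trivially, so they commute. Also $sN_2s^{-1}=N_1$.
For $x\in N_2$, the element $xsx^{-1}=x(sx^{-1}s^{-1})s$ lies in both $C_1$ and $H_1xs$.
These cosets are distinct for distinct $x$. Hence $|N_2|\le2$ and $m\le8$, a contradiction.

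Thus $G^+=G$, and the $H_i$ are normal.
For $y\in Y_i$, the side $y^{-1}Y_i$ contains $H_i$, so it equals $Y_i$.
Hence $Y_i=H_i$, and $C_i$ is a single coset of $H_i$, invariant under conjugation.
The coset $C_1^{-1}\subset S$ cannot be $C_2$, because $H_1\ne H_2$. So $C_i^{-1}=C_i$ for $i=1,2$.
Now $G_i=H_i\cup C_i$ is a normal subgroup, and $G_i/H_i$ is central in $G/H_i$, being normal of order $2$.
Therefore $[G_1,G_2]\le H_1\cap H_2=1$, and Lemma~\ref{lem:two} applies.
The converse is contained in Theorem~\ref{M1}.
\end{proof}

We close with a construction showing that general vertex-transitive graphs have no such short list:
a periodic graph with a partition as in Theorem~\ref{M2} gives rise to twin-free examples in every multiple of its valency.

\begin{ex} \label{ex:lift}
Let $\G$ be a connected twin-free periodic graph with valency $2m$.
Suppose that its edges are partitioned into copies of $K_{m,m}$, and that some vertex-transitive group preserves the partition.
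Let $\G^{(t)}$ have as vertices the pairs $(x,f)$, where $x$ is a vertex of $\G$ and $f$ assigns a label in $\Z_t$ to each of the two copies containing $x$.
Join $(x,f)$ to $(y,f')$ if $\{x,y\}$ is an edge and $f,f'$ agree on the copy containing it.
The labels of each copy can be permuted independently, and $\G^{(t)}$ is connected, twin-free and vertex-transitive, with valency $2mt$.

Let $N$ be the incidence matrix between the sides of the copies and the vertices of $\G$, and let $\Pi$ be the permutation matrix exchanging the two sides of each copy.
Then $A(\G)=N^\top\Pi N$.
So the nonzero eigenvalues of $B(\G)$ are those of $\Pi(I+Q)$, where $Q=NN^\top/m-I$.
The corresponding matrix for $\G^{(t)}$ is $\Pi\otimes I_t+\Pi Q\otimes J_t/t$, whose only further eigenvalues are $\pm1$.
Hence $\G^{(t)}$ is periodic.

For $\G=C_r$ with $r\ge5$ and $m=1$, we obtain spider-web graphs, whose spectra were computed by Grigorchuk, Leemann and Nagnibeda \cite{GLN}.
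They have valency $2t$ and period divisible by $r$.
By contrast, Theorem~\ref{M1} shows that a twin-free periodic abelian Cayley graph other than a cycle has period dividing $24$.
\end{ex}

\end{document}
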